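% Claude. Autonomous unpublished manuscript
\input amstex
\input amsppt.sty
\NoBlackBoxes
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}

\topmatter
\title
Removable singularities of mappings into compact hyperbolic spaces
\endtitle
\abstract Holomorphic mappings into a compact Kobayashi hyperbolic space extend
through closed pluripolar sets. More generally, they extend through closed sets in
$\Bbb C^n$ of Hausdorff dimension less than $2n-2+\alpha$, where $\alpha>0$ depends
only on the target. No positive $\alpha$ serves for all targets.
\endabstract
\keywords big Picard theorem, hyperbolic complex space, (pluri)polar sets,
Hausdorff dimension
\endkeywords
\endtopmatter

\document
Throughout, $\triangle(a,r)$ is the open disc in $\Bbb C$ with centre $a$ and radius
$r$, $E$ is the unit disc, and $\Cal H^s$ is the $s$-dimensional Hausdorff measure.
Complex spaces are assumed to be reduced.

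Let $K$ be a subset of a complex space $X$. A holomorphic mapping into $K$ means a
holomorphic mapping into $X$ whose values lie in $K$. {\it An entire curve} in $K$ is a
nonconstant holomorphic mapping $\Bbb C\to K$. By Brody's theorem, a compact complex
space is {\it hyperbolic} in the sense of Kobayashi exactly when it contains no entire
curve (see \cite{Bro}, \cite{Kob}).

A relatively closed subset $S$ of a domain $D\subset\Bbb C^n$ is {\it removable for $K$}
if every holomorphic mapping $D\setminus S\to K$ extends holomorphically to $D$. Recall
that {\it a pluripolar set} lies locally in the $-\infty$ set of a plurisubharmonic
function $\not\equiv-\infty$. Such a set has Newtonian (for $n=1$, logarithmic) capacity
zero, so its Hausdorff dimension is at most $2n-2$.

A compact complex space $X$ may have the following properties, where $S$ runs over the
relatively closed subsets of domains in $\Bbb C^n$, $n\geq1$:
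$$\gather
\text{$X$ is hyperbolic},\tag{1}\\
\text{every proper analytic subset $S$ is removable for $X$},\tag{2}\\
\text{every pluripolar set $S$ is removable for $X$},\tag{3}\\
\text{for some $\alpha>0$, every $S$ with $\Cal H^{2n-2+\alpha}(S)=0$ is removable
for $X$}.\tag{4}
\endgather$$
Clearly \thetag{4}$\implies$\thetag{3}$\implies$\thetag{2}. Also
\thetag{2}$\implies$\thetag{1}, since $g(e^{1/\lambda})$ has no limit at $0$ when $g$ is
an entire curve. The implication \thetag{1}$\implies$\thetag{2} is Kwack's big Picard
theorem \cite{Kwa}. Nishino \cite{Nis} proved that closed polar sets in the plane are
removable for compact Riemann surfaces of genus at least two (see also \cite{J\"ar}).
Suzuki \cite{Suz} proved this for compact manifolds whose universal covering is a bounded
polynomially convex domain. These hypotheses exclude, for example, all smooth hyperbolic
surfaces in $\Bbb P^3$, which are simply connected. So there is the problem whether
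hyperbolicity alone suffices, that is, whether \thetag{1} implies \thetag{3}. To our
knowledge it has remained open, and we know of no earlier proof of \thetag{4} for all
curves of genus two.

The obstacle is that $D\setminus S$ may be infinitely connected. The Schwarz lemma then
bounds the area of a mapping only by the Poincar\'e area, which is infinite near $S$.
The obstacle is real: $e^{1/\lambda}$ maps the complement of a countable closed set into
the hyperbolic domain $\Bbb C\setminus\{0,1\}$, and it has no meromorphic extension.
Compactness must therefore be used in an essential way.

We show that all four properties are equivalent. This is the case $K=X$ of the following
result.

\proclaim{Theorem 1} Let $K$ be a compact subset of a complex space, and assume that $K$
contains no entire curve. Then there is an $\alpha=\alpha(K)\in(0,1/2]$ with the following
property. For every $n\geq1$ and every domain $D\subset\Bbb C^n$, each relatively closed
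set $S\subset D$ with $\Cal H^{2n-2+\alpha}(S)=0$ is removable for $K$. In particular,
all relatively closed pluripolar sets are removable for $K$.
\endproclaim

Thus closed sets of dimension at most $2n-2$ are removable for all compact hyperbolic
spaces at once. The classical Schottky groups show that this bound is exact.

\proclaim{Theorem 2} For every $n\geq1$ and $\varepsilon>0$ there are a compact Riemann
surface $X$ of genus two and a closed set $S\subset\Bbb C^n$ of Hausdorff dimension less
than $2n-2+\varepsilon$ which is not removable for $X$.
\endproclaim

We reduce to one variable by slicing, as in the work of Pflug and Zwonek \cite{Pfl-Zwo} on the extension of square
integrable holomorphic functions. They cut the domain by complex lines and use an estimate
that does not depend on the line. On almost every slice the exceptional set is too thin to
be seen by a function with finite integral, and the slices are then reassembled. On our
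slices we estimate the derivative of the mapping. Here no integrability is given, so most of
the work goes into producing it.

Two other ideas are borrowed. Duval \cite{Duv} and Kleiner \cite{Kle} characterized
hyperbolicity by a linear isoperimetric inequality for holomorphic curves. Proposition 8
below is an inequality of the same kind. For polar sets, an isoperimetric inequality for
planar curves could be combined with the length--area method. To pass beyond capacity
zero we need a form valid for arbitrary Lipschitz mappings. This allows us to lower the
exponent of integrability by the Lipschitz truncation method of Lewis \cite{Lew}. Estimates
below the natural exponent were used to remove singularities of bounded quasiregular
mappings by Iwaniec \cite{Iwa}.

We begin with the standard facts from real analysis that will be needed (see
\cite{Eva-Gar}, \cite{Fed}, \cite{Gia}).

-- (Morrey's lemma.) Let $u\in W^{1,p}(\triangle(0,2))$, $1<p\leq2$, $0<\gamma\leq1$.
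Assume that $\int_{\triangle(b,s)}|\nabla u|^p\leq Ms^{2-p+p\gamma}$ for $b\in E$ and
$0<s\leq1$. Then $u$ is $\gamma$-H\"older continuous on $\triangle(0,1/2)$, with a constant
depending only on $M,p,\gamma$.

-- Let $u\in W^{1,p}_{loc}(\Bbb C)$, $3/2\leq p\leq2$, and let $m$ be the Hardy--Littlewood
maximal function of $g:=|\nabla u|$. Then $g\leq m$ almost everywhere and
$\int m^p\leq c\int g^p$. Moreover, $|u(z)-u(w)|\leq c|z-w|(m(z)+m(w))$ for $z,w$ outside a
null set. The constant $c$ does not depend on $u$ or $p$.

-- Two Sobolev mappings have the same gradient almost everywhere on the set where they
coincide.

-- If $S\subset\Bbb C^n$ and $\Cal H^{2n-2+\alpha}(S)=0$, then $\Cal H^\alpha(S\cap L)=0$
for almost every complex line $L$ parallel to a given one (\cite{Fed}, 2.10.25).

We also use the isoperimetric inequality of Federer and Fleming.

\proclaim{Theorem 3 {\rm(see \cite{Fed}, 4.2.10)}} Let $T$ be a compactly supported
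two-dimensional integral current in $\Bbb R^N$ with $\partial T=0$. Then $T=\partial R$ for
an integral current $R$ whose mass satisfies $\bold M(R)\leq c_N\bold M(T)^{3/2}$.
\endproclaim

Fix $K\subset X$ as in Theorem 1. We first place $K$ in a Euclidean space. Choose finitely
many biholomorphic mappings $\varphi_j$ of open sets $U_j\subset X$ onto analytic subsets
of open sets $G_j\subset\Bbb C^{m_j}$. Choose $\tilde\theta_j\in C_0^\infty(G_j,\Bbb R)$ and
put $\theta_j:=\tilde\theta_j\circ\varphi_j$. We arrange that the interiors $V_j$ of the
sets $\{\theta_j=1\}$ cover $K$. Extending by zero, we get a mapping
$$\iota:=(\theta_j,\theta_j\varphi_j)_j:X\to\prod_j(\Bbb R\times\Bbb C^{m_j})=\Bbb R^N.$$
It sends $K$ homeomorphically onto a compact set $Y$. Let $w_j$ be the projection of
$\Bbb R^N$ onto $\Bbb C^{m_j}$, so that $w_j\circ\iota=\varphi_j$ on $V_j$. Take bounded
open sets $O_j\subset\Bbb R^N$ with $O_j\cap Y=\iota(V_j\cap K)$. A continuous mapping $f$
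into $K$ is then holomorphic if and only if, for $u:=\iota\circ f$, each $w_j\circ u$ is
holomorphic on $u^{-1}(O_j)$.

Take nonnegative $\psi_j\in C_0^\infty(O_j)$ with $\sum\psi_j>0$ on $Y$, and define the
compactly supported $2$-form
$$\omega:=\sum_j\psi_j\,i\partial\bar\partial||w_j||^2.$$
Let $f$ be a holomorphic mapping of one variable $x+iy$ into $K$, and let $u=\iota\circ f$.
Locally, $\iota\circ\varphi_j^{-1}$ is the restriction of a smooth mapping. By compactness,
$|\nabla u|$ is therefore at most a fixed multiple of $||(\varphi_j\circ f)'||$ at the points
where $\psi_j(u)\neq0$. After multiplying all $\psi_j$ by a large constant, we have
$|\nabla u|^2\leq\omega_u(u_x,u_y)$ for all such $f$.

Now let $u$ be any Sobolev mapping from an open subset of $\Bbb C$ to $\Bbb R^N$. We call a
point {\it good} for $u$ if, at this point,
$$u\in Y,\qquad|\nabla u|^2\leq\omega_u(u_x,u_y),\qquad
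\bar\partial(w_j\circ u)=0\ \text{ for all $j$ with $u\in O_j$}.$$
Let $B_u$ be the set of the remaining points. It is empty when $u=\iota\circ f$ with $f$ as
above. Define {\it the energy} and {\it the defect} of $u$ on a set $V$ by
$$e_u(V):=\int_V|\nabla u|^2,\qquad\nu_u(V):=\int_{V\cap B_u}|\nabla u|^2.$$
Both are invariant under conformal changes of the variable. Fix a closed ball
$Q\subset\Bbb R^N$ with centre $0$ which contains $Y$. The letter $C$ will denote positive
constants depending only on $K$ and the above choices. By the definition of good points,
$$e_u(V)\leq\int_Vu^*\omega+C\nu_u(V).\tag{5}$$

Our first goal is to bound the energy by the defect. We start with small energies.

\proclaim{Lemma 4} There are $\varepsilon_0,C_0>0$ with the following property. Let $V$ be
a disc, or a ring bounded by two concentric circles. Let $u:\bar V\to Q$ be Lipschitz with
$e_u(V)\leq\varepsilon_0$. Then
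$$e_u(V)\leq C_0(\nu_u(V)+\sigma),\qquad
\sigma:=\sum_\Gamma\diam u(\Gamma)\cdot\operatorname{length}(u|_\Gamma),$$
where $\Gamma$ runs over the boundary circles of $V$.
\endproclaim
\demo{Proof} Write $e=e_u(V)$. We shall take $C_0\geq1$, so we may assume $\sigma<e$. Close
the current $u_*[V]$ by attaching, along each curve $u|_\Gamma$, the cone with vertex at a
point of that curve. The cones have total mass at most $\sigma$. We obtain an integral cycle
$T$ of mass at most $2e$. With $R$ as in Theorem 3,
$$|T(\omega)|=|R(d\omega)|\leq Ce^{3/2}.$$
Hence \thetag{5} gives $e\leq C(\nu_u(V)+\sigma+e^{3/2})$. For small $\varepsilon_0$ the last
term is absorbed by the left-hand side. \qed
\enddemo

The absence of entire curves enters only through the next lemma, which is proved by
Brody's rescaling.

\proclaim{Lemma 5} For every $0<\varepsilon\leq\varepsilon_0$ there are $\delta>0$ and
$0<\rho<1$ such that every Lipschitz mapping $u:\bar\triangle(a,r)\to Q$ with
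$\nu_u(\triangle(a,r))\leq\delta$ satisfies $e_u(\triangle(a,\rho r))\leq\varepsilon$.
\endproclaim
\demo{Proof} Otherwise there are Lipschitz mappings $u_k:\bar E\to Q$, $k\geq2$, with
$\nu_{u_k}(E)\leq1/k$ and $e_{u_k}(\triangle(0,1/k))>\varepsilon$. For $a\in E$ let $q_k(a)$
be the largest $q\leq1$ such that $e_{u_k}(\triangle(a,q(1-|a|)))\leq\varepsilon$. Then
$q_k(0)\leq1/k$, and $\inf q_k>0$ because $u_k$ is Lipschitz. Choose $a_k$ with
$q_k(a_k)\leq\frac32\inf q_k$, and put
$$r_k:=q_k(a_k)(1-|a_k|),\qquad v_k(\lambda):=u_k(a_k+r_k\lambda).$$
If $|a-a_k|\leq(1-|a_k|)/4$, then $q_k(a)(1-|a|)\geq r_k/2$. Since
$q_k(a_k)\leq3/(2k)<1$, we get
$$e_{v_k}(E)=\varepsilon,\qquad e_{v_k}(\triangle(b,1/2))\leq\varepsilon\quad\text{for }
|b|\leq k/6.\tag{6}$$
The total defect of $v_k$ is at most $1/k$. Passing to a subsequence, we may assume that
$v_k\to v$ weakly in $W^{1,2}_{loc}(\Bbb C)$, strongly in $L^2_{loc}$, and almost everywhere.

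We claim that $v$ is continuous. Fix $b$, take $k$ large, and write
$e(s)=e_{v_k}(\triangle(b,s))$. For almost every $t\leq1/2$, the square of the length of
$v_k|_{\partial\triangle(b,t)}$ is at most $2\pi te'(t)$. Apply Lemma 4 on $\triangle(b,t)$
and average over $t\in(s,2s)$. For $s\leq1/4$ this gives
$$e(s)\leq C_0/k+C(e(2s)-e(s)).$$
So $e(s)\leq\kappa e(2s)+C_0/k$ with a fixed $\kappa<1$. Iterating and letting $k\to\infty$,
we obtain $e_v(\triangle(b,s))\leq Cs^\tau$ for $s\leq1/2$, with a fixed $\tau>0$. Morrey's
lemma proves the claim.

Next we show that $v$ is constant. For every continuous function $h$ on $Q$, the products
$h(v_k)\nabla v_k$ tend to $h(v)\nabla v$ weakly in $L^2_{loc}$. Take $h=\dist(\cdot,Y)$.
Then these products vanish at good points, so they tend to $0$ in $L^2_{loc}$. Hence $v$ is
locally constant on the open set $\{v\notin Y\}$. By continuity, either $v$ is constant or
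$v(\Bbb C)\subset Y$. In the second case take $h=\dist(\cdot,\Bbb R^N\setminus O_j)$. The
products $h(v_k)\bar\partial(w_j\circ v_k)$ vanish at good points, so the same argument shows
that $w_j\circ v$ is holomorphic on $v^{-1}(O_j)$. Thus $\iota^{-1}\circ v:\Bbb C\to K$ is
holomorphic, and therefore constant.

Finally, fix $b\in\bar E$. By Fubini's theorem there are radii $t_k\in(1/4,1/2)$ such that,
on the circles $\partial\triangle(b,t_k)$, the integrals of $|\nabla v_k|^2$ stay bounded and
those of $|v_k-v|^2$ tend to $0$. The images of these circles under $v_k$ then have bounded
lengths, and their diameters tend to $0$. Lemma 4 gives $e_{v_k}(\triangle(b,1/4))\to0$.
Finitely many such discs cover $E$, which contradicts \thetag{6}. \qed
\enddemo

For $a\in\Bbb C$ and $0\leq r<R<\infty$, we call $A=\{r\leq|\lambda-a|<R\}$ {\it an annulus}
and put $2A:=\{r/2\leq|\lambda-a|<2R\}$. In the following lemma it is important that the
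constants do not depend on $R/r$.

\proclaim{Lemma 6} There are $\delta_1,C_1>0$ such that, for every Lipschitz mapping
$u:\Bbb C\to Q$ and every annulus $A$, the inequality $\nu_u(2A)\leq\delta_1$ implies
$e_u(A)\leq C_1$.
\endproclaim
\demo{Proof} Fix $0<\varepsilon\leq\varepsilon_0/2$ with
$4\pi C_0\varepsilon\leq\varepsilon_0/4$, and take $\delta,\rho$ from Lemma 5. Put
$$s:=4/\rho,\qquad\delta_1:=\min\{\delta/(1+s),\ \varepsilon_0/(4C_0)\}.$$
We may assume that $a=0$ and $r>0$, since the case $r=0$ follows by letting $r\to0$. For
$t\in\Bbb Z$ let $Z_t:=\{e^{t-1}<|\lambda|<e^{t+1}\}$.

Each set $Z_t\cap A$ is covered by at most $C$ discs $\triangle(b,\rho|b|/4)$ with $b\in A$.
As $\triangle(b,|b|/4)\subset2A$, Lemma 5 gives
$$e_u(Z_t\cap A)\leq C.\tag{7}$$

Let $I$ be the set of integers in $[\log r+s,\log R-s]$. For $t\in I$, the exponential
function maps $\triangle(t,s)$ into $A$ and takes no value there more than $1+s$ times.
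So the defect of $u\circ\exp$ on this disc is at most $\delta$. Since
$\exp(\triangle(t,4))\supset Z_t$, Lemma 5 gives $e_u(Z_t)\leq\varepsilon$. Consequently,
there is a circle $\Gamma_t$ with centre $0$ and radius in $(e^t,e^{t+1})$ such that
$\operatorname{length}(u|_{\Gamma_t})^2\leq2\pi\varepsilon$.

If $I\neq\emptyset$, let $t_0=\min I$, and let $W_t$ be the ring between $\Gamma_{t_0}$ and
$\Gamma_t$, with $W_{t_0}=\emptyset$. We show by induction that
$e_u(W_t)\leq\varepsilon_0/2$ for all $t\in I$. Indeed, $W_t\subset W_{t-1}\cup Z_t$, so the
bound for $t-1$ gives $e_u(W_t)\leq\varepsilon_0$. Lemma 4 then applies and yields
$$e_u(W_t)\leq C_0(\delta_1+4\pi\varepsilon)\leq\varepsilon_0/2.$$
The part of $A$ outside the last of these rings (all of $A$ if $I=\emptyset$) is covered by
at most $C$ of the sets $Z_t$. It remains to use \thetag{7}. \qed
\enddemo

That the source is a subset of the plane is exploited through a decomposition theorem of
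Grigor'yan, Netrusov and Yau. We state it for the plane only.

\proclaim{Theorem 7 {\rm(see \cite{Gri-Net-Yau}, Theorem 1.1)}} There is an absolute
constant $c_0>0$ with the following property. For every nonzero finite nonatomic Borel
measure $\mu$ on $\Bbb C$ and every integer $k\geq1$, there are annuli $A_1,\dots,A_k$ such
that the sets $2A_i$ are pairwise disjoint and $\mu(A_i)\geq c_0\mu(\Bbb C)/k$ for all $i$.
\endproclaim

\proclaim{Proposition 8} Every Lipschitz mapping $u:\Bbb C\to Q$ which is constant outside a
compact set satisfies
$$e_u(\Bbb C)\leq C\nu_u(\Bbb C).$$
\endproclaim
\demo{Proof} Write $e=e_u(\Bbb C)$ and $\nu=\nu_u(\Bbb C)$. Let $\delta$ correspond to
$\varepsilon=\varepsilon_0$ in Lemma 5. If $\nu\leq\delta$, that lemma, applied on large
discs, gives $e\leq\varepsilon_0$. Lemma 4 on a large disc then gives $e\leq C_0\nu$.

Let $\nu>\delta$. If $c_0e<2C_1$, then $e\leq2C_1\nu/(c_0\delta)$. Otherwise let $k\geq1$ be
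the integer part of $c_0e/(2C_1)$, and apply Theorem 7 to the measure $e_u$. Each of the
resulting annuli has energy at least $2C_1$. By Lemma 6, $\nu_u(2A_i)>\delta_1$ for all $i$.
The sets $2A_i$ are disjoint, so $\nu\geq k\delta_1\geq c_0\delta_1e/(4C_1)$. \qed
\enddemo

We now lower the exponent.

\proclaim{Proposition 9} There are $p_0\in[3/2,2)$ and $C>0$ such that, for $p_0\leq p<2$,
every mapping $u\in W^{1,p}_{loc}(\Bbb C,Q)$ which is constant outside a compact set
satisfies
$$\int_{\Bbb C}|\nabla u|^p\leq C\int_{B_u}|\nabla u|^p.$$
The constant $C$ does not depend on $p$.
\endproclaim
\demo{Proof} Let $3/2\leq p<2$ and $\varepsilon:=2-p$. Put $g:=|\nabla u|$ and let $m$ be
its maximal function. We may assume that $\int g^p>0$, so that $m>0$ everywhere.

Fix $t>0$. Apart from a null set, the restriction of $u$ to $\{m\leq t\}$ is $Ct$-Lipschitz.
Extend it to $\Bbb C$ coordinatewise and compose with the nearest point retraction onto $Q$.
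This gives a $Ct$-Lipschitz mapping $u_t:\Bbb C\to Q$. It is constant outside a compact set,
because $\{m>t\}$ is bounded. Almost everywhere on $\{m\leq t\}$, the mappings $u_t$ and $u$
have the same values and gradients, hence the same good points. Proposition 8 for $u_t$ gives
$$\int_{\{m\leq t\}}g^2\leq C\int_{B_u\cap\{m\leq t\}}g^2
+Ct^2\operatorname{area}\{m>t\}.$$
Multiply by $\varepsilon t^{-1-\varepsilon}$ and integrate over $t>0$. Using $g\leq m$ and
the maximal inequality, we get
$$J:=\int_{\Bbb C}g^2m^{-\varepsilon}
\leq C\int_{B_u}g^2m^{-\varepsilon}+\frac{C\varepsilon}p\int_{\Bbb C}m^p
\leq C\int_{B_u}g^p+C\varepsilon\int_{\Bbb C}g^p.$$
By H\"older's inequality,
$$\int g^p\leq J^{p/2}\Big(\int m^p\Big)^{\varepsilon/2}
\leq J^{p/2}\Big(C\int g^p\Big)^{\varepsilon/2},$$
so $\int g^p\leq CJ$. None of these constants depends on $p$, and $\int g^p$ is finite. For
small $\varepsilon$, the term $C\varepsilon\int g^p$ can therefore be absorbed. \qed
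\enddemo

For holomorphic mappings this gives an integral bound which is the same on all plane open
sets, whatever their connectivity.

\proclaim{Lemma 10} Let $\Omega\subset\Bbb C$ be open, let $f:\Omega\to K$ be holomorphic,
and put $u=\iota\circ f$. Let $\chi:\Bbb C\to[0,1]$ be a Lipschitz function with compact
support in $\Omega$. Then, for $p_0\leq p<2$,
$$\int_{\{\chi=1\}}|\nabla u|^p\leq C\int_{\Bbb C}|\nabla\chi|^p.$$
\endproclaim
\demo{Proof} Put $M:=\int|\nabla\chi|^p$ and $a(t):=\int_{\{\chi\geq t\}}|\nabla u|^p$. The
latter is finite for $t>0$. For $1/2\leq s<t\leq1$ consider
$$v:=\min\Big\{1,\max\Big\{0,\frac{\chi-s}{t-s}\Big\}\Big\}\,u,$$
extended by zero. It is a Lipschitz mapping into $Q$ with compact support. Almost every
point of $\{\chi\geq t\}$ is good for $v$, and $\nabla v=\nabla u$ there. Also $\nabla v=0$
almost everywhere on $\{\chi\leq s\}$. Proposition 9 gives
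$$a(t)\leq C\big(a(s)-a(t)+(t-s)^{-p}M\big).$$
Hence $a(t)\leq\kappa a(s)+(t-s)^{-2}M$ with $\kappa=C/(C+1)<1$. Choose $0<\tau<1$ with
$\tau^2>\kappa$, and iterate along the levels $t_i=(1+\tau^i)/2$, $i\geq0$. We obtain
$$a(1)\leq\kappa^ka(1/2)+\frac{4M}{(1-\tau)^2}\sum_{i=0}^{k-1}(\kappa/\tau^2)^i.$$
Now let $k\to\infty$. \qed
\enddemo

We can now treat dimension one. The uniform estimate below is what will allow us to
reassemble the slices.

\proclaim{Proposition 11} There are $\alpha\in(0,1/2]$, $\gamma>0$ and $C>0$ with the
following property. Let $S$ be relatively closed in $\triangle(a,4r)$ with
$\Cal H^\alpha(S)=0$, and let $f:\triangle(a,4r)\setminus S\to K$ be holomorphic. Then $f$
extends holomorphically to $\triangle(a,r/2)$, and on this disc
$$|\iota(f(\lambda))-\iota(f(\mu))|\leq C(|\lambda-\mu|/r)^\gamma.\tag{8}$$
\endproclaim
\demo{Proof} We first choose $\alpha$. Let $p_0\leq p<2$, and let
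$u\in W^{1,p}(\triangle(b,2s),Q)$ be a mapping for which almost every point is good. Let
$\bar u$ be its mean value on the ring $W=\triangle(b,2s)\setminus\triangle(b,s)$. Take a
Lipschitz function $0\leq\eta\leq1$ which equals $1$ on $\triangle(b,s)$, vanishes off
$\triangle(b,2s)$, and satisfies $|\nabla\eta|\leq1/s$. Apply Proposition 9 to
$\bar u+\eta(u-\bar u)$ and use the Poincar\'e inequality on $W$. This gives
$\int_{\triangle(b,s)}|\nabla u|^p\leq C\int_W|\nabla u|^p$, with $C$ independent of $p$. Hence
$$\int_{\triangle(b,s)}|\nabla u|^p\leq2^{-\beta}\int_{\triangle(b,2s)}|\nabla u|^p\tag{9}$$
for some $\beta\in(0,1]$ which is independent of $p$. Fix $p\in[p_0,2)$ so that
$\alpha:=2-p<\beta$, and put $\gamma:=(\beta-\alpha)/p$.

Now let $f$ be as in the statement and put $u=\iota\circ f$. We may assume that $a=0$ and
$r=1$. Given $0<\tau<1$, cover the compact set $S\cap\bar\triangle(0,3)$ by finitely many
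discs $\triangle(b_i,r_i)$ with $\sum r_i^\alpha<\tau$. Let $\chi$ be the minimum of the
functions
$$1,\qquad\max\{0,\,3-|\lambda|\},\qquad\max\{0,\,|\lambda-b_i|/r_i-1\}.$$
Its support is a compact subset of $\triangle(0,4)\setminus S$, and
$\int|\nabla\chi|^p\leq C(1+\sum r_i^{2-p})\leq C$. Moreover, $\chi=1$ on $\triangle(0,2)$
outside a set of area at most $4\pi\tau$. Apply Lemma 10 and let $\tau\to0$. Fatou's lemma
gives
$$\int_{\triangle(0,2)\setminus S}|\nabla u|^p\leq C.$$

Since $\Cal H^1(S)=0$, almost all horizontal and almost all vertical real lines miss $S$.
As $u$ is bounded, it follows that $u\in W^{1,p}(\triangle(0,2),Q)$. Almost every point is
good for $u$. Iterating \thetag{9}, we get
$$\int_{\triangle(b,s)}|\nabla u|^p\leq Cs^\beta=Cs^{2-p+p\gamma},\qquad b\in E,\ 0<s\leq1.$$
By Morrey's lemma, $u$ extends continuously to $\triangle(0,1/2)$ and satisfies \thetag{8}
there. The extension has values in $Y$. On the open set $u^{-1}(O_j)$, the mapping
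$w_j\circ u$ is of class $W^{1,p}$ and $\bar\partial(w_j\circ u)=0$ almost everywhere. By
Weyl's lemma it is holomorphic. Thus $\iota^{-1}\circ u$ is the required extension. \qed
\enddemo

\demo{Proof of Theorem 1} Take $\alpha$ from Proposition 11. For $n=1$ that proposition
gives the result, so let $n\geq2$. Let $f:D\setminus S\to K$ be holomorphic and put
$u=\iota\circ f$. Call a complex line $L$ admissible if $\Cal H^\alpha(L\cap S)=0$. Almost
every line of a given direction is admissible.

Fix $a\in D$ and $r>0$ such that the closed ball with centre $a$ and radius $5r$ lies in
$D$. Let $z,z'\notin S$ be distinct points at distance less than $r/4$ from $a$, and let $L$
be the complex line through them. Choose vectors $h_k\to0$ such that the lines $L+h_k$ are
admissible. For large $k$, Proposition 11 applies to the disc in $L+h_k$ with centre $z+h_k$
and radius $4r$. It gives
$$|u(z+h_k)-u(z'+h_k)|\leq C(||z-z'||/r)^\gamma.$$
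Since $u$ is continuous at $z$ and $z'$, the same bound holds for $|u(z)-u(z')|$. The set
$S$ is nowhere dense and $Y$ is compact. Hence $f$ extends to a continuous mapping
$F:D\to K$.

By Proposition 11, $F$ is holomorphic on $L\cap D$ for every admissible line $L$. Take a
polydisc $P\subset D$ with $F(P)\subset V_j$ for some $j$. The continuous mapping
$\varphi_j\circ F$ is holomorphic on almost all slices of $P$ parallel to any given
coordinate axis. Passing to locally uniform limits, we see that it is holomorphic on all
such slices. By Osgood's lemma it is holomorphic on $P$. So $F$ is holomorphic on $D$. \qed
\enddemo

\demo{Proof of Theorem 2} Let $0<r<1/4$. For $c\in\{1,-1,i,-i\}$ put
$$g_c(\lambda):=-c+\frac{r^2}{\lambda-c}.$$
Then $g_{-c}=g_c^{-1}$, and $g_c$ maps the exterior of $\triangle(c,r)$ onto
$\triangle(-c,r)$. These mappings generate a Schottky group $G$ of rank two. Let
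$\Lambda\subset\Bbb C$ be its limit set. The quotient $X:=(\Bbb P^1\setminus\Lambda)/G$ is a
compact Riemann surface of genus two. Every neighborhood of a point of $\Lambda$ contains a
translate of a closed fundamental domain. Hence the quotient mapping $\pi$ has no limit at
any point of $\Lambda$.

On the three discs other than $\triangle(c,r)$ we have $|g_c'|\leq r^2$. So, for every $k$,
the set $\Lambda$ is covered by $4\cdot3^k$ discs of diameter at most $2r^{2k+1}$. Therefore
$S:=\Lambda\times\Bbb C^{n-1}$ has Hausdorff dimension at most
$$2n-2+\frac{\log3}{2\log(1/r)}.$$
For small $r$ this is less than $2n-2+\varepsilon$, and the mapping $z\mapsto\pi(z_1)$ does
not extend through $S$. \qed
\enddemo

The number $\alpha(K)$ comes from a compactness argument, and we do not determine its best
value for a given target. For sets of dimension at most $2n-2$ its value plays no role. This
leads to a Picard-type statement for arbitrary compact targets.

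\proclaim{Corollary 12} Let $X$ be a compact complex space, and let $S$ be a relatively
closed subset of a domain $D\subset\Bbb C^n$, of Hausdorff dimension at most $2n-2$. Assume
that a holomorphic mapping $f:D\setminus S\to X$ does not extend holomorphically to any
neighborhood of a point $a\in S$. Then the cluster set of $f$ at $a$ contains an entire
curve.
\endproclaim
\demo{Proof} Let $K_k$ be the closure of $\{f(z):z\in D\setminus S,\ ||z-a||<1/k\}$. By
Theorem 1, each $K_k$ contains an entire curve. Fix a length function on $X$. By Brody's
reparametrization lemma (see \cite{Kob}, Section 3.6), we may choose these curves with
derivative of length at most $1$ everywhere and of length $1$ at the origin. A subsequence
converges to an entire curve in $\bigcap K_k$, which is the cluster set. \qed
\enddemo

We close with a consequence for domains that cover compact manifolds.

\proclaim{Proposition 13} Let $\pi:D\to X$ be a holomorphic covering of a compact hyperbolic
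manifold by a domain $D\subset\Bbb C^n$, and let $\alpha=\alpha(X)$. Then
$\Cal H^{2n-2+\alpha}(U\setminus D)>0$ for every neighborhood $U$ of every point
$w\in\partial D$.
\endproclaim
\demo{Proof} Suppose that this measure is zero for some ball $U$ with centre $w$. By Theorem
1, $\pi|_{U\cap D}$ extends holomorphically to $U$. Shrink $U$ so that its image lies in an
evenly covered domain $V\subset X$. Since $\Cal H^{2n-1}(U\setminus D)=0$, the set $U\cap D$
is connected, so it lies in one sheet over $V$. Let $\sigma:V\to D$ be the corresponding
inverse of $\pi$. Then $\sigma(\pi(z))=z$ on $U\cap D$. By continuity,
$w=\sigma(\pi(w))\in D$, which is impossible. \qed
\enddemo

\Refs
\widestnumber\key{Gri-Net-Yau}
\ref\key Bro\by R. Brody\paper Compact manifolds and hyperbolicity
\jour Trans. Amer. Math. Soc.\vol 235\yr 1978\pages 213--219\endref
\ref\key Duv\by J. Duval\paper Sur le lemme de Brody
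\jour Invent. Math.\vol 173\yr 2008\pages 305--314\endref
\ref\key Eva-Gar\by L. C. Evans \& R. F. Gariepy
\book Measure Theory and Fine Properties of Functions\publ CRC Press\yr 1992\endref
\ref\key Fed\by H. Federer\book Geometric Measure Theory\publ Springer\yr 1969\endref
\ref\key Gia\by M. Giaquinta\book Multiple Integrals in the Calculus of Variations and
Nonlinear Elliptic Systems\publ Princeton University Press\yr 1983\endref
\ref\key Gri-Net-Yau\by A. Grigor'yan, Yu. Netrusov \& S.-T. Yau
\paper Eigenvalues of elliptic operators and geometric applications
\jour Surveys in Differential Geometry\vol 9\yr 2004\pages 147--217\endref
\ref\key Iwa\by T. Iwaniec\paper $p$-harmonic tensors and quasiregular mappings
\jour Ann. of Math.\vol 136\yr 1992\pages 589--624\endref
\ref\key J\"ar\by P. J\"arvi\paper Generalizations of Picard's theorem for Riemann surfaces
\jour Trans. Amer. Math. Soc.\vol 323\yr 1991\pages 749--763\endref
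\ref\key Kle\by B. Kleiner\paper Hyperbolicity using minimal surfaces
\paperinfo preprint\endref
\ref\key Kob\by S. Kobayashi\book Hyperbolic Complex Spaces\publ Springer\yr 1998\endref
\ref\key Kwa\by M. H. Kwack\paper Generalization of the big Picard theorem
\jour Ann. of Math.\vol 90\yr 1969\pages 9--22\endref
\ref\key Lew\by J. L. Lewis\paper On very weak solutions of certain elliptic systems
\jour Comm. Partial Differential Equations\vol 18\yr 1993\pages 1515--1537\endref
\ref\key Nis\by T. Nishino\paper Prolongements analytiques au sens de Riemann
\jour Bull. Soc. Math. France\vol 107\yr 1979\pages 97--112\endref
\ref\key Pfl-Zwo\by P. Pflug \& W. Zwonek
\paper $L_h^2$-domains of holomorphy and the Bergman kernel
\jour Studia Math.\vol 151\yr 2002\pages 99--108\endref
\ref\key Suz\by M. Suzuki
\paper Comportement des applications holomorphes autour d'un ensemble polaire
\jour C. R. Acad. Sci. Paris S\'er. I Math.\vol 304\yr 1987\pages 191--194\endref
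\endRefs
\enddocument
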